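\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor={blue},citecolor={red}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\e{\varepsilon}
\def\ee{{\mathbf e}}
\def\ue{{\mathbf u}}
\def\ve{{\mathbf v}}
\def\we{{\mathbf w}}
\def\av{{\mathbf a}}
\def\fe{{\mathbf f}}
\def\EE{{\mathbf E}}
\def\GG{{\mathbf G}}
\def\HH{{\mathbf H}}
\def\np{\nabla^\perp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Leray's plane stationary solutions at small Reynolds numbers:
a short proof through the transverse velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Korobkov and X.~Ren proved that, at small Reynolds numbers, Leray's invading domains solutions for the plane stationary flow past an obstacle converge to the unique $D$-solution with the prescribed velocity at infinity. We give a short proof of this theorem, uniqueness included, from Sobolev inequalities and linear elliptic estimates. The idea is to estimate first the velocity component transverse to the stream. Incompressibility then gives an $L^{12}$ bound on the deviation from the uniform flow, independent of the size of the domain.
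\end{abstract}

\section*{Introduction}

Let $\Omega=\R^2\setminus\bar U$ be an exterior domain, where $U$ is a bounded domain with $C^{2+\alpha}$ boundary. The stationary flow of a viscous incompressible fluid past $U$ is governed by
\begin{equation}\label{NSE}
\left\{
\begin{aligned}
&-\Delta\we+(\we\cdot\nabla)\we+\nabla p=0,\quad \nabla\cdot\we=0\quad\text{in }\Omega,\\
&\we|_{\partial\Omega}=0,\\
&\we(z)\to\lambda\ee_1\quad\text{as }|z|\to\infty,
\end{aligned}
\right.
\end{equation}
with $\ee_1=(1,0)$ and Reynolds number $\lambda>0$. A solution with $\nabla\we\in L^2(\Omega)$ is called a $D$-solution.

The invading domains method of J.~Leray \cite{Leray} replaces $\Omega$ by the bounded domains $\Omega_k=\Omega\cap B_{R_k}$, $R_k\to\infty$, and \eqref{NSE} by
\begin{equation}\label{NSEk}
\left\{
\begin{aligned}
&-\Delta\we_k+(\we_k\cdot\nabla)\we_k+\nabla p_k=0,\quad \nabla\cdot\we_k=0\quad\text{in }\Omega_k,\\
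&\we_k|_{\partial\Omega}=0,\\
&\we_k=\lambda\ee_1\quad\text{for }|z|=R_k.
\end{aligned}
\right.
\end{equation}
Leray solved these problems and bounded their Dirichlet integrals independently of~$k$. Limits of subsequences of $\we_k$ are known as Leray solutions. In the plane the Dirichlet integral does not control the value at infinity, which leaves the question:

\smallskip
\emph{Does a Leray solution tend to $\lambda\ee_1$ as $|z|\to\infty$?}
\smallskip

By the work of Gilbarg and Weinberger \cite{GW1,GW}, Amick \cite{Amick}, and Korobkov, Pileckas and Russo \cite{KPR,KPR20}, every Leray solution is nontrivial and has some limit at infinity. For small $\lambda$, Finn and Smith \cite{FS} solved \eqref{NSE} by a different method, and Korobkov and Ren \cite{KR21} showed that there is no other $D$-solution. In \cite{KR22} the same two authors answered the question for small~$\lambda$. Our purpose is to give a simpler proof of their theorem.

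\begin{theorem}[Korobkov--Ren \cite{KR22}]\label{thm}
There is $\lambda_1>0$, depending only on $\partial\Omega$, for which the following holds whenever $0<\lambda\le\lambda_1$. Problem \eqref{NSE} has exactly one $D$-solution $(\we,p)$, and every sequence of solutions to \eqref{NSEk} with $R_k\to\infty$ converges to it: $\nabla\we_k\rightharpoonup\nabla\we$ weakly in $L^2$, and $(\we_k,p_k)\to(\we,p)$ uniformly on bounded sets. Pressures are understood up to additive constants.
\end{theorem}

The proof in \cite{KR22} is by contradiction. It combines the results just listed with a blow-down to the Euler equations, Hardy space estimates for the pressure, the Finn--Smith asymptotics of the force, and the study of level sets of the Bernoulli pressure. Later treatments \cite{KR23,KR24} rest on the two basic velocity estimates of Guillod, Korobkov and Ren \cite{GKR}; see \cite{KR25,KZ} for refinements of the first one. These estimates shorten the final deduction, but the first is proved by the level set analysis and the second by the blow-down. We use none of these tools.

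We now outline the argument. Rescale so that the velocity at infinity is $\ee_1$, and write the rescaled $\we_k$ as $\ee_1+\ve$, $\ve=(v_1,v_2)$. The energy estimate shows that $d=\|\nabla\ve\|_2$ is small when $\lambda$ is. The convective term can be written as
$$(\ve\cdot\nabla)\ve=\np(v_1v_2)-2v_2\np v_1 ,$$
where every summand contains the transverse velocity $v_2$. This turns the Navier--Stokes system into a Poisson equation, which gives
\begin{equation}\label{intro1}
\|v_2\|_4\le C\bigl(d+\|v_1v_2\|_4+\|v_2\nabla v_1\|_{4/3}\bigr).
\end{equation}
On the other hand, every compactly supported solenoidal field satisfies
\begin{equation}\label{intro2}
\|\ve\|_{12}^3\le C\|v_2\|_4\|\nabla\ve\|_2^2 .
\end{equation}
By \eqref{intro2} and interpolation, both products in \eqref{intro1} are at most $Cd\|v_2\|_4$ and can be absorbed. Hence $\|\ve\|_{12}\le Cd$ for all large $k$, and this bound identifies the limit at infinity. The same two inequalities, with other exponents, give uniqueness.

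Several ingredients have antecedents. That $v_2$ is more integrable than $v_1$, and that this helps with the convective term, is a basic point of the theory of Galdi and Sohr \cite{GS}, \cite[Chapter~XII]{G}. The above form of the convective term underlies the equation for the direction of the velocity used by Hamel and Nadirashvili \cite{HN} for Euler flows; compare also the estimate of the direction in \cite{GW}. Inequality \eqref{intro2} is a variant of the anisotropic Sobolev inequality familiar from the Kadomtsev--Petviashvili equation \cite{dBS}, and we prove it by the usual slicing argument of Gagliardo and Ladyzhenskaya. Closest in spirit is the recent Liouville theorem of Sun and Zhang \cite{SZ} in the half-plane. They too use incompressibility to bound the quadratic terms by the transverse component and then absorb them, working with Littlewood--Paley theory in weighted $L^2$ spaces. Finally, the logarithmic cut-off of Section~\ref{sec:D} is taken from \cite{KR21,KR22}.

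Section~\ref{sec:prel} fixes the notation. The inequalities \eqref{intro2} and \eqref{intro1} are proved in Sections~\ref{sec:sol} and~\ref{sec:os}, and the smallness of $d$ in Section~\ref{sec:D}. Section~\ref{sec:lim} identifies the limit at infinity. If uniqueness is quoted from \cite{KR21}, as it is in \cite{KR22}, the proof ends there. Section~\ref{sec:uni} proves uniqueness directly.

\section{Notations and preliminaries}\label{sec:prel}

\subsection{Notations}

We write $z=(x,y)$, $\np=(-\partial_2,\partial_1)$ and $\curl\ue=\partial_1u_2-\partial_2u_1$. The open disc with centre $z$ and radius $r$ is $B_r(z)$, and $B_r=B_r(0)$, $S_r=\partial B_r$. The norm of $L^q(\R^2)$ is $\|\cdot\|_q$. The letter $C$ stands for constants that depend at most on Lebesgue exponents, and never on $\Omega$, $\lambda$, $k$ or any radius.

All velocity fields $\we,\we_k$ are extended by zero to $U$, and $\we_k$ is extended by $\lambda\ee_1$ outside $B_{R_k}$. A vector field $\ue$ on $\R^2$ is called \emph{admissible} if it is locally Lipschitz and solenoidal, tends uniformly to zero at infinity, and has $\nabla\ue\in L^2(\R^2)$.

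\subsection{Preliminary facts}

We need the local estimates for the Stokes system \cite[Sections~IV.4--IV.5]{G}. The interior one says that if $-\Delta\ue+\nabla p=\fe$ and $\nabla\cdot\ue=0$ in $B_2(z)$, then for $1<t<\infty$
\begin{equation}\label{stokes}
\|\ue\|_{W^{2,t}(B_1(z))}+\|\nabla p\|_{L^t(B_1(z))}\le C\bigl(\|\fe\|_{L^t(B_2(z))}+\|\ue\|_{W^{1,t}(B_2(z))}\bigr).
\end{equation}
Apply it and its boundary version with $t=\frac32$ and then $t=6$. This bounds a weak Navier--Stokes solution locally in $W^{2,6}\times W^{1,6}$, up to the boundary, in terms of its local $W^{1,2}$ norm. Inside the domain the solution is smooth. Two standard consequences follow.

First, $\we_k-\lambda\ee_1$ is admissible, and so is $\we-\lambda\ee_1$ for every $D$-solution to \eqref{NSE}.

Second, suppose that $\|\nabla\we_k\|_2$ is bounded, and normalize $p_k$ to vanish at a fixed point. Since $\we_k=0$ in $U$, the sequence is bounded in $W^{1,2}_{\rm loc}$. So every subsequence has a further subsequence converging, in the sense of Theorem~\ref{thm}, to a pair $(\we_L,p_L)$ that has finite Dirichlet integral and satisfies the first two lines of \eqref{NSE}.

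To a solution $(\we,p)$ we associate the \emph{rescaled perturbation}
$$\ve(z)=\lambda^{-1}\we(z/\lambda)-\ee_1,\qquad \tilde p(z)=\lambda^{-2}p(z/\lambda).$$
It satisfies $\|\nabla\ve\|_2=\lambda^{-1}\|\nabla\we\|_2$ and, in the domain dilated by the factor $\lambda$,
\begin{equation}\label{pert}
-\Delta\ve+\partial_1\ve+\nabla\tilde p=-(\ve\cdot\nabla)\ve .
\end{equation}

Finally, let $R\ge5$ and $\Sigma=\{R-2<|z|<R\}$. If $\ue\in W^{1,2}(\R^2)$ vanishes outside $B_R$, then
\begin{equation}\label{layer}
\|\ue\|_{L^2(\Sigma)}+\|\ue\|_{L^4(\Sigma)}\le C\|\nabla\ue\|_2 .
\end{equation}
Indeed, integration along rays gives $\|\ue\|_{L^2(\{|z|>R-3\})}\le3\|\nabla\ue\|_2$. Now multiply $\ue$ by a $1$-Lipschitz cut-off equal to $0$ in $B_{R-3}$ and to $1$ outside $B_{R-2}$, and use $W^{1,2}(\R^2)\subset L^4(\R^2)$.

\section{On solenoidal fields}\label{sec:sol}

For a solenoidal field $\ve$ we have
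\begin{equation}\label{lin}
\Delta\ve=\np\curl\ve,\qquad \partial_1\ve=\np v_2,\qquad \partial_2\ve=-\np v_1 .
\end{equation}
Therefore, for any field $\ue$,
\begin{equation}\label{conv}
(\ue\cdot\nabla)\ve=\np(u_1v_2)-v_2\np u_1-u_2\np v_1 .
\end{equation}
The next lemma shows that the second component and the Dirichlet integral control the whole field.

\begin{lemma}\label{lem:an}
Let $2<q<\infty$, and let $\ue$ be admissible with $u_2\in L^q(\R^2)$. Then
\begin{equation}\label{an}
\|\ue\|_{3q}^3\le C\|u_2\|_q\|\nabla\ue\|_2^2,\qquad
\|u_2\|_{3q/2}^3\le C\|u_2\|_q^2\|\nabla\ue\|_2 .
\end{equation}
In particular,
\begin{equation}\label{prod}
\|u_1u_2\|_q\le\|u_1\|_{3q}\|u_2\|_{3q/2}\le C\|u_2\|_q\|\nabla\ue\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $u_2$ are the cases $t=3q$ and $t=3q/2$ of the Gagliardo--Nirenberg inequality $\|u_2\|_t\le C\|u_2\|_q^{q/t}\|\nabla u_2\|_2^{1-q/t}$. It remains to estimate $u_1$.

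Put $n=3q/2>3$ and fix $\delta>0$. The function $h=(|u_1|-\delta)_+$ is Lipschitz and has compact support. Integration along vertical lines gives
\begin{equation}\label{vert}
\int_\R\max_y h^{n+1}\,dx\le (n+1)\int_{\R^2}h^n|\partial_2u_1|\le C\|h\|_{3q}^n\|\nabla\ue\|_2 .
\end{equation}
Next, $h^{n-1}=\Theta(u_1)$ with the $C^2$ function $\Theta(t)=(|t|-\delta)_+^{n-1}$. Since $\partial_1u_1=-\partial_2u_2$,
$$\partial_1\Theta(u_1)=-\partial_2\bigl(\Theta'(u_1)u_2\bigr)+\Theta''(u_1)\,u_2\,\partial_2u_1 .$$
Integrate over a half-plane $\{x<x_0\}$. The first term on the right contributes nothing, and H\"older's inequality with $\frac{n-3}{3q}+\frac1q+\frac12=1$ yields
\begin{equation}\label{hor}
\max_x\int_\R h^{n-1}\,dy\le C\int_{\R^2}h^{n-3}|u_2||\partial_2u_1|\le C\|h\|_{3q}^{n-3}\|u_2\|_q\|\nabla\ue\|_2 .
\end{equation}
The product of the left-hand sides of \eqref{vert} and \eqref{hor} is at least $\int h^{2n}=\|h\|_{3q}^{2n}$. Hence $\|h\|_{3q}^3\le C\|u_2\|_q\|\nabla\ue\|_2^2$. Let $\delta\to0$.
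\end{proof}

\section{The estimate for the transverse velocity}\label{sec:os}

In this section the parameters $R,q,s$ take one of two sets of values:
$$\text{(a)}\quad 5\le R<\infty,\ \ q=4,\ \ s=\tfrac43;\qquad\qquad
\text{(b)}\quad R=\infty,\ \ q=\tfrac83,\ \ s=\tfrac87 .$$
In both cases $\frac1s=\frac1q+\frac12$. Case (b), in which we put $\Sigma=\emptyset$, is needed only for uniqueness.

\begin{theorem}\label{thm:os}
Let $\ue$ be admissible, with $u_2\in L^q(\R^2)$ and $\ue=0$ for $|z|\ge R$. Suppose that
\begin{equation}\label{oseen}
-\Delta\ue+\partial_1\ue+\nabla p=\np g+\GG\qquad\text{in }\{1<|z|<R\}
\end{equation}
in the sense of distributions, where $g\in L^q(\R^2)$ and $\GG\in L^s(\R^2)$. Then
$$\|u_2\|_q\le CM,\qquad M:=\|\nabla\ue\|_2+\|g\|_q+\|\GG\|_s+\|g\|_{L^2(\Sigma)} .$$
\end{theorem}

\begin{proof}
{\sc Step 1.} {\sl Reduction to a Poisson equation.}
Fix $\rho\in C_c^\infty(B_1)$ with $\int\rho=1$, and set
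$$f=\rho*(u_2-\curl\ue-g).$$
We have $\|u_2-\rho*u_2\|_{W^{1,2}(\R^2)}\le C\|\nabla\ue\|_2$. The inequalities of Sobolev and Young thus give
\begin{equation}\label{close}
\|u_2-f\|_q+\|\nabla f\|_\infty+\|\rho*\GG\|_\infty+\|\rho*\GG\|_s\le CM .
\end{equation}
By \eqref{lin} and \eqref{oseen},
$$\np f+\nabla(\rho*p)=\rho*\GG\qquad\text{near }\{2\le|z|\le R-1\}.$$
Hence $|\nabla(\rho*p)|\le CM$ in $\{2\le|z|\le3\}$. After adding a constant to $p$, we also have $|\rho*p|\le CM$ there. Fix a smooth function $\chi$ equal to $0$ in $B_2$ and to $1$ outside $B_3$, and define
$$\HH=\np f+\nabla\bigl(\chi\,(\rho*p)\bigr)\qquad\text{in }B:=B_{R-1},$$
where $B=\R^2$ in case (b). Then $|\HH|\le CM$ in $B_3$ and $\HH=\rho*\GG$ in $B\setminus B_3$. Consequently,
\begin{equation}\label{poisson}
\Delta f=\curl\HH\quad\text{in }B,\qquad \|\HH\|_{L^s(B)}\le CM .
\end{equation}

\smallskip
{\sc Step 2.} {\sl Case} (a).
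Clearly $|f(z)|^2\le C\int_{B_1(z)}|u_2-\curl\ue-g|^2$. We integrate this over $z\in\partial B$. Any unit disc meets $\partial B$ in an arc of length at most $2\pi$, so by \eqref{layer}
\begin{equation}\label{trace}
\|f\|_{L^2(\partial B)}\le C\|u_2-\curl\ue-g\|_{L^2(\Sigma)}\le CM .
\end{equation}
Let $\zeta$ solve $\Delta\zeta=f^3$ in $B$, $\zeta=0$ on $\partial B$. Then
$$\|\nabla\zeta\|_{L^4(B)}+\|\nabla\zeta\|_{L^2(\partial B)}\le C\|\Delta\zeta\|_{L^{4/3}(B)}=C\|f\|_{L^4(B)}^3 .$$
For the unit disc, this is the $W^{2,4/3}$ estimate for the Dirichlet problem, followed by the embedding of $W^{1,4/3}(B_1)$ into $L^4(B_1)$ and its trace embedding into $L^2(S_1)$. The three norms of $\zeta$ scale in the same way under dilations, so $C$ does not depend on $R$. Green's formula, \eqref{poisson} and \eqref{trace} now give
$$\int_Bf^4=\int_Bf\Delta\zeta=\int_{\partial B}f\,\partial_n\zeta-\int_B\HH\cdot\np\zeta\le CM\|f\|_{L^4(B)}^3 .$$
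Thus $\|f\|_{L^4(B)}\le CM$. The bound for $u_2$ follows from \eqref{close} in $B$ and from \eqref{layer} in $\Sigma$.

\smallskip
{\sc Step 3.} {\sl Case} (b).
Let $\Gamma=\frac1{2\pi}\log|z|$ and $f_0=\partial_1\Gamma*H_2-\partial_2\Gamma*H_1$. By the Hardy--Littlewood--Sobolev inequality, $\|f_0\|_q\le C\|\HH\|_s\le CM$. The function $f-f_0$ is harmonic and belongs to $L^q(\R^2)$, so it vanishes. Apply \eqref{close}.
\end{proof}

\begin{corollary}\label{cor}
There is an absolute constant $\e_0\in(0,1)$ with the following property. Let $\ve$ be admissible, with $v_2\in L^q(\R^2)$ and $\ve=0$ for $|z|\ge R$. If $\ve$ solves \eqref{pert} in $\{1<|z|<R\}$ and $d=\|\nabla\ve\|_2\le\e_0$, then
$$\|v_2\|_q+\|\ve\|_{3q}\le Cd .$$
\end{corollary}

\begin{proof}
By \eqref{conv}, Theorem~\ref{thm:os} applies with $g=-v_1v_2$ and $\GG=2v_2\np v_1$. From \eqref{prod} and H\"older's inequality we get $\|g\|_q+\|\GG\|_s\le Cd\|v_2\|_q$, and from \eqref{layer} we get $\|g\|_{L^2(\Sigma)}\le Cd^2$. Hence
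$$\|v_2\|_q\le C(d+d^2)+Cd\,\|v_2\|_q .$$
For small $\e_0$ the last term is absorbed, so $\|v_2\|_q\le Cd$. Then \eqref{an} gives $\|\ve\|_{3q}\le Cd$.
\end{proof}

\section{The Dirichlet integral}\label{sec:D}

Fix $\eta\in C^\infty(\R)$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$.

\begin{lemma}\label{lem:D}
For every $\e>0$ there is $\lambda_*=\lambda_*(\e,\partial\Omega)>0$ such that, if $0<\lambda\le\lambda_*$, then $\lambda\bar U\subset B_1$ and $\|\nabla\we_k\|_2\le\e\lambda$ for all large $k$.
\end{lemma}

\begin{proof}
For $L\ge3$ with $\bar U\subset B_L$, put
$$\av=-\np\Bigl(y\,\eta\Bigl(\frac{\log|z|}{\log L}\Bigr)\Bigr).$$
This field is smooth and solenoidal. It equals $\ee_1$ in $B_L$, vanishes outside $B_{L^2}$, and satisfies $|\nabla\av|\le C/(|z|\log L)$. Hence $\|\nabla\av\|_2^2\le C/\log L$, and we fix $L$ so that $\|\nabla\av\|_2\le\e/4$.

Let $R_k>L^2$, and write $(\we,p)=(\we_k,p_k)$. The field $\ue=\we-\lambda\ee_1+\lambda\av$ vanishes outside $\Omega_k$, and in $\Omega_k$ it solves
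\begin{equation}\label{ueq}
-\Delta\ue+(\we\cdot\nabla)\ue+\nabla p=-\lambda\Delta\av+\lambda(\we\cdot\nabla)\av .
\end{equation}
Testing with $\ue$, we find
\begin{equation}\label{energy}
\|\nabla\ue\|_2^2=\lambda\int\nabla\av:\nabla\ue+\lambda\int\bigl((\we\cdot\nabla)\av\bigr)\cdot\ue .
\end{equation}
Both $\we$ and $\ue$ vanish in $U$. By Poincar\'e's inequality in $B_{L^2}$, the last integral is at most $K\|\nabla\we\|_2\|\nabla\ue\|_2$ with $K=K(L,U)>0$. Therefore
$$\|\nabla\we\|_2\le\|\nabla\ue\|_2+\lambda\|\nabla\av\|_2\le\tfrac12\e\lambda+\lambda K\|\nabla\we\|_2 ,$$
and we can take $\lambda_*=\min\{1/L,\,1/(2K)\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm}: the limit at infinity}\label{sec:lim}

Let $0<\lambda\le\lambda_1:=\lambda_*(\e,\partial\Omega)$. In this section any $\e\in(0,\e_0]$ will do; in the next one $\e$ is fixed as an absolute constant.

Let $\ve_k$ be the rescaled perturbation of $\we_k$. It is admissible, vanishes for $|z|\ge\lambda R_k$, and solves \eqref{pert} in $\{1<|z|<\lambda R_k\}$. For large $k$ we have $\lambda R_k\ge5$ and, by Lemma~\ref{lem:D}, $\|\nabla\ve_k\|_2\le\e$. Case (a) of Corollary~\ref{cor} gives
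\begin{equation}\label{L12}
\|\ve_k\|_{12}\le C\e .
\end{equation}

Let $\we_L$ be the limit of a subsequence of $\we_k$, and let $\ve$ be its rescaled perturbation. Then $\nabla\ve\in L^2(\R^2)$, and $\ve\in L^{12}(\R^2)$ by \eqref{L12} and Fatou's lemma. Hence
$$\|\ve\|_{L^6(B_2(z))}+\|\nabla\ve\|_{L^2(B_2(z))}\to0\qquad\text{as }|z|\to\infty .$$
Apply \eqref{stokes} with $t=\frac32$ and $\fe=-\partial_1\ve-(\ve\cdot\nabla)\ve$. The right-hand side tends to zero, and so
$$|\ve(z)|\le C\|\ve\|_{W^{2,3/2}(B_1(z))}\to0\qquad\text{as }|z|\to\infty .$$
This means that $\we_L\to\lambda\ee_1$ at infinity.

We have shown that every subsequence of $(\we_k,p_k)$ has a further subsequence converging to a $D$-solution of \eqref{NSE}. Once such a solution is known to be unique, the whole sequence converges to it.

\section{Proof of Theorem~\ref{thm}: uniqueness}\label{sec:uni}

We begin with two qualitative lemmas, valid for every obstacle and every $\lambda>0$. The first is contained in the results of Galdi and Sohr \cite{GS} and Sazonov \cite{S}; the part we need has a short proof.

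\begin{lemma}\label{lem:sum}
Let $(\we,p)$ be a $D$-solution to \eqref{NSE}. Then $w_2\in L^{8/3}(\Omega)$, $\nabla p\in L^{8/7}(\Omega)$ and, after adding a constant, $p\in L^{8/3}(\Omega)$.
\end{lemma}

\begin{proof}
Only a neighbourhood of infinity matters, and there $w_1\ge\lambda/2$ and $\we$ is bounded. Apply \eqref{stokes} with $t=2$ to $\we$ minus its mean over $B_2(z)$, and sum the squares over a lattice of points $z$. This gives $\nabla^2\we,\nabla p\in L^2$, and hence $\nabla\we\in L^2\cap L^4$, near infinity. Put $\omega=\curl\we$ and $\sigma=(w_1w_2-\omega)/w_1^2$. By \eqref{lin} and \eqref{conv}, the momentum equation reads $\np(w_1w_2-\omega)+\nabla p=2w_2\np w_1$, that is,
$$w_1^2\,\np\sigma+\nabla p=\frac{2\omega}{w_1}\np w_1\in L^1\cap L^2 .$$
For large $r$ let $\chi=1-\eta(|z|/r)$, $m=(1-\lambda^{-2}w_1^2)\mathbf 1_{\{|z|>r\}}$ and $\EE=\lambda^2\np(\chi\sigma)$. Then $\EE$ and $\nabla(\chi p)$ belong to $L^2(\R^2)$, and
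$$\EE+\nabla(\chi p)=m\EE+\HH\qquad\text{with some }\HH\in L^1\cap L^2(\R^2).$$
The Helmholtz projection $\mathcal P$ onto solenoidal fields, which is bounded on $L^t(\R^2)$ for $1<t<\infty$, gives $\EE=\mathcal P(m\EE+\HH)$. Since $\|m\|_\infty\to0$ as $r\to\infty$, we can fix $r$ so that the right-hand side is a contraction in $\EE$ both on $L^2$ and on $L^2\cap L^{8/7}$. The two fixed points coincide. Hence $\EE\in L^{8/7}$, and then $\nabla(\chi p)\in L^{8/7}$.

By Sobolev's inequality, $\chi\sigma$ and $\chi p$ lie in $L^{8/3}$ up to additive constants. Near infinity the same is then true of $w_2/w_1=\sigma+\omega/w_1^2$, and here the constant is zero because $w_2\to0$.
\end{proof}

For a field $\ue$ and $\delta>0$, define $\ue^\delta$ by $u_j^\delta=(|u_j|-\delta)_+\sgn u_j$, $j=1,2$. Note that $|\ue^\delta|\le|\ue|$ and $|\nabla\ue^\delta|\le|\nabla\ue|$.

\begin{lemma}\label{lem:en}
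Let $\ue$ be admissible, with $u_2\in L^{8/3}(\R^2)$ and $\ue=0$ in $\bar U$. Suppose that $-\Delta\ue+(\we\cdot\nabla)\ue+\nabla p=\fe$ in $\Omega$, where all functions are smooth in $\Omega$, $\nabla\cdot\we=0$, $p\in L^{8/3}(\Omega)$ and $\nabla p\in L^{8/7}(\Omega)$. Then
$$\|\nabla\ue\|_2^2=\lim_{\delta\to0}\int_\Omega\fe\cdot\ue^\delta .$$
\end{lemma}

\begin{proof}
Test the equation with $\ue^\delta$, which is Lipschitz and has compact support in~$\Omega$. The viscous term tends to $\|\nabla\ue\|_2^2$. The convective term equals $\frac12\int\we\cdot\nabla|\ue^\delta|^2=0$. By Lemma~\ref{lem:an}, $\ue\in L^8$, so the pressure term tends to
$$\int_\Omega\nabla p\cdot\ue=-\lim_{r\to\infty}\int_{|z|>r}p\,\ue\cdot\nabla\bigl(\eta(|z|/r)\bigr).$$
This limit is zero, because $p\ue\in L^2(\Omega)$ and $\|\nabla(\eta(|z|/r))\|_2$ does not depend on $r$.
\end{proof}

Now let $\lambda\le\lambda_*(\e,\partial\Omega)$ with $\e\le\e_0$. Let $\we,\we'$ be two $D$-solutions to \eqref{NSE}, with pressures normalized as in Lemma~\ref{lem:sum}, and let $\ve,\ve'$ be their rescaled perturbations. For an admissible field $\ue$ put $N(\ue)=\|\nabla\ue\|_2+\|u_2\|_{8/3}$. By Lemma~\ref{lem:an},
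\begin{equation}\label{N}
\|\ue\|_8+\|u_2\|_4\le CN(\ue).
\end{equation}

\medskip
{\sc Step 1.} {\sl We have $N(\ve)+N(\ve')\le C\e$.}

Lemmas~\ref{lem:sum} and~\ref{lem:en}, applied to \eqref{ueq}, show that the identity \eqref{energy} holds for $\we$. The rest of the proof of Lemma~\ref{lem:D} is unchanged and gives $\|\nabla\ve\|_2\le\e$. Since $v_2\in L^{8/3}$, case (b) of Corollary~\ref{cor} yields $N(\ve)\le C\e$. The same applies to $\ve'$.

\medskip
The difference $\ue=\ve-\ve'$ vanishes in $\lambda\bar U$, and in $\lambda\Omega$ it solves
\begin{equation}\label{diff}
-\Delta\ue+\partial_1\ue+\nabla(\tilde p-\tilde p')=-(\ve'\cdot\nabla)\ue-(\ue\cdot\nabla)\ve .
\end{equation}

\medskip
{\sc Step 2.} {\sl We have $\|\nabla\ue\|_2^2\le C\e N(\ue)^2$.}

Use Lemma~\ref{lem:en} in $\lambda\Omega$, with the drift $\ee_1+\ve'$ and $\fe=-(\ue\cdot\nabla)\ve$. By \eqref{conv} and an integration by parts,
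$$\int\fe\cdot\ue^\delta=\int u_1v_2\curl\ue^\delta+\int\bigl(v_2\np u_1+u_2\np v_1\bigr)\cdot\ue^\delta .$$
H\"older's inequality with $\frac18+\frac38+\frac12=1$ and \eqref{N} bound each term by $CN(\ve)N(\ue)^2$.

\medskip
{\sc Step 3.} {\sl We have $\|u_2\|_{8/3}\le C\|\nabla\ue\|_2+C\e N(\ue)$.}

By \eqref{conv}, the right-hand side of \eqref{diff} equals $\np g+\GG$, where
$$g=-v_1'u_2-u_1v_2,\qquad \GG=u_2\np(v_1+v_1')+(v_2+v_2')\np u_1 .$$
H\"older's inequality, \eqref{N} and Step~1 give $\|g\|_{8/3}+\|\GG\|_{8/7}\le C\e N(\ue)$. The claim follows from case (b) of Theorem~\ref{thm:os}.

\medskip
Steps 2 and 3 together give $N(\ue)\le C\sqrt\e\,N(\ue)$, where $C$ is an absolute constant and $N(\ue)<\infty$. Fix $\e\in(0,\e_0]$ with $C\sqrt\e<1$. Then $\ue=0$, so $\we=\we'$. Together with Section~\ref{sec:lim}, this proves Theorem~\ref{thm}. \hfill$\qed$

\end{document}
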